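# A short proof of the Kwaśniewski–Lebedev variational principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational principle of Kwaśniewski and Lebedev expresses the spectral radius of a weighted endomorphism of $C(X,\mathcal B(F))$ as a maximal Lyapunov exponent, attained by an ergodic measure and in a single direction. We prove it for every compact Hausdorff space $X$ and every Banach space $F$, using one counting inequality and one choice of signs. The proof uses no ergodic theorem, no ergodic decomposition and no linear extension. We also show that their companion theorem on linear extensions is false as stated, and we prove it in exactly the cases where it is true.

## 1. The theorem

Throughout, $X$ is a nonempty compact Hausdorff space and $F\neq0$ is a complex Banach space. Measures are Radon probability measures, and $\ln0=\max\emptyset=-\infty$.

We follow the terminology of [KL] for partial maps. Let $\theta:O\to X$ be continuous on a $\sigma$-compact set $O\subseteq X$, and let $O_n$ be the domain of $\theta^n$. The sets $O_n$ and $\theta^n(O_n)$ are $\sigma$-compact, and the intersection of all of them is the *essential domain* $O_\infty$.

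A measure is *invariant* if $\mu(\theta^{-1}E)=\mu(E)$ for all Borel sets $E$. It is *ergodic* if, in addition, $\theta^{-1}E=E$ (equivalently, equality up to a null set) forces $\mu(E)\in\{0,1\}$. Every invariant measure is carried by $O_\infty$, because $O_n=\theta^{-n}(X)=\theta^{-n}(\theta^n(O_n))$. We therefore write $\operatorname{Erg}(O_\infty,\theta)$ for the set of ergodic measures.

Let $A=C(X,\mathcal B(F))$, and regard $C(X)$ and $\mathcal B(F)$ as subalgebras of $A$. For an algebra endomorphism $\alpha$ of $A$, not assumed unital or continuous, put
$$\alpha_x(b)=\alpha(b)(x)\quad(b\in\mathcal B(F)),\qquad \Delta=\{x:\alpha_x\ne0\}.$$
For $a\in A$, the *weighted endomorphism* $a\alpha$ is the operator $b\mapsto a\,\alpha(b)$ on $A$.

**Theorem 1** ([KL, Theorem 5.11]). *Suppose that each $\alpha_x$, $x\in\Delta$, is isometric and inner, that is, of the form $b\mapsto TbS$ with $T,S\in\mathcal B(F)$.*

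**(a)** *The set $\Delta$ is clopen. There are a continuous map $\varphi:\Delta\to X$ and isometries $T_x$ with left inverses $S_x$ such that, for all $b\in A$,*
$$\alpha(b)(x)=T_x\,b(\varphi x)\,S_x\quad(x\in\Delta),\qquad \alpha(b)(x)=0\quad(x\notin\Delta).$$
*Up to a unimodular factor, $T_x$ is the only isometry satisfying $T_xb=\alpha_x(b)T_x$ for all $b\in\mathcal B(F)$.*

*Now fix $a\in A$ and put*
$$W(x)=a(x)T_x,\qquad W_n(x)=W(x)W(\varphi x)\cdots W(\varphi^{n-1}x).$$

**(b)** *For each ergodic $\mu$, the function $\liminf_n\frac1n\ln\|W_n(x)\|$ equals a constant $\lambda_\mu$ almost everywhere, and*
$$\ln r(a\alpha)=\max_{\mu\in\operatorname{Erg}(\Delta_\infty,\varphi)}\lambda_\mu .$$

**(c)** *If $\Omega\subseteq\Delta_\infty$ satisfies $\mu(\Omega)>0$ for every $\mu\in\operatorname{Erg}(\Delta_\infty,\varphi)$, then*
$$\ln r(a\alpha)=\max_{x\in\Omega,\ v\in F^*,\ \|v\|=1}\ \liminf_{n\to\infty}\frac1n\ln\|W_n(x)^*v\| .$$

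**(d)** *In (b) and (c), $\Delta_\infty$ may be replaced by the essential domain of the restriction of $\varphi$ to $\Delta^a=\{x\in\Delta:a(x)\ne0\}$.*

### Previous work

For homeomorphisms, the formula for scalar weights is due to Kitover [Kit] and Lebedev [Le]. Latushkin and Stepin [LS] treated weights with values in the compact operators on a Hilbert space, using the multiplicative ergodic theorem.

The argument in [KL] lifts $\varphi$ to a linear extension over the weak\* unit ball of $F^*$. It then applies an additive variational principle, the Choquet–Bishop–de Leeuw theorem and Birkhoff's theorem. It needs the extension to be continuous. We show in Section 5 that this holds only when every $W(x)$ is compact.

The shortest route I know from the literature to the general case combines the algebraic part (a) with three theorems.

1. The semi-uniform subadditive ergodic theorem of Schreiber [Sc] and Sturman–Stark [SS], in the form given by Morris [Mo, Theorem A.3], yields an ergodic $\mu$ with $\inf_n\frac1n\int\ln\|W_n\|\,d\mu=\ln r(a\alpha)$. This theorem and its recent extension [BM, Theorem C] are stated for compact metric spaces, so metrizability must also be removed.
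2. Kingman's theorem [Kin] turns this statement about integrals into one about almost every point.
3. The large-orbit theorem of Müller and Vršovský [MV], which rests on Ball's plank theorem [Ba], supplies the direction $v$.

### What is new

The main contribution is the proof, which is complete in Sections 2 and 3. The statements of its two lemmas are essentially known from the results just listed.

- Lemma 2 replaces items 1 and 2 together by the counting inequality (2). This inequality shows directly that the invariant measures carried by points of maximal growth form a nonempty compact set. The subadditive functions are never integrated, and metrizability plays no role.
- Lemma 3 replaces item 3. For a cocycle it suffices to control the times $n=k^2$, and at those times a choice of signs is enough.

Cutting an orbit greedily into blocks is a device from the proofs of Kingman's theorem by Katznelson–Weiss [KW] and Steele [St]. Empirical measures and extreme points are standard tools, going back to Krylov and Bogolyubov. The choice of signs comes from Sokal's proof of the uniform boundedness theorem [So].

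Beyond elementary facts, the proof of Theorem 1 uses only Gelfand's formula, Fatou's lemma, and the Riesz, Banach–Alaoglu and Krein–Milman theorems.

Sections 4 and 5 are supplements. Section 4 covers $C(X,D)$ for a Banach algebra $D$. Section 5 disproves and corrects the companion result [KL, Theorem 5.10]. I have not seen this correction recorded elsewhere.

## 2. Two lemmas

**Lemma 2.** *Let $\varphi:X\to X$ be continuous. Let $f_n:X\to[-\infty,\infty)$ be upper semicontinuous, with $f_0=0$ and $f_{m+n}\le f_m+f_n\circ\varphi^m$. If $\frac1n\max f_n\to\lambda\in\mathbb R$, then there is an ergodic measure $\mu$ such that $f_n/n\to\lambda$ $\mu$-almost everywhere.*

*Proof.* Replacing $f_n$ by $f_n-n\lambda$, assume $\lambda=0$. Put $G=\{x:f_n(x)/n\to0\}$. For each $\varepsilon>0$ choose $C_\varepsilon$ with
$$f_n\le\varepsilon^2n+C_\varepsilon\qquad\text{for all }n\ge0.\tag{1}$$
For $N\ge1$ define the open set
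$$U_{\varepsilon,N}=\{x:\ f_k(x)<-\varepsilon k-C_\varepsilon\ \text{ for some }1\le k\le N\}.$$
Given $\varepsilon$ and $N$, let $V_n(x)$ be the number of $j\in\{0,\dots,n-1\}$ with $\varphi^jx\in U_{\varepsilon,N}$. We claim that for all $x$ and $n$,
$$f_n(x)+\varepsilon V_n(x)\le\varepsilon^2n+C_\varepsilon+\varepsilon N.\tag{2}$$

We use induction on $n$. If $V_n(x)\le N$, then (2) follows from (1). Otherwise let $j$ be the first time at which $\varphi^jx\in U_{\varepsilon,N}$, and choose $k\in\{1,\dots,N\}$ witnessing this. Then $n-j\ge V_n(x)>k$. With $y=\varphi^{j+k}x$ and $m=n-j-k$, we have
$$f_n(x)\le(\varepsilon^2j+C_\varepsilon)+(-\varepsilon k-C_\varepsilon)+f_m(y),\qquad V_n(x)\le k+V_m(y).$$
Hence $f_n(x)+\varepsilon V_n(x)\le\varepsilon^2j+f_m(y)+\varepsilon V_m(y)$, and the induction hypothesis gives (2).

Now let
$$K=\{\mu\text{ invariant}:\ \mu(U_{\varepsilon,N})\le\varepsilon\ \text{ for all }\varepsilon,N\}.$$
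This set is convex. It is weak\* compact because $\mu\mapsto\mu(U)$ is lower semicontinuous for open $U$.

*The set $K$ is nonempty.* Let $x_n$ maximize $f_n$, and put $\nu_n=\frac1n\sum_{j<n}\delta_{\varphi^jx_n}$. Since $\|\varphi_*\nu_n-\nu_n\|\le2/n$, every weak\* cluster point of $(\nu_n)$ is invariant. It lies in $K$, because (2) gives $\nu_n(U_{\varepsilon,N})=V_n(x_n)/n\le\varepsilon+o(1)$.

*An invariant measure $\mu$ lies in $K$ if and only if $\mu(G)=1$.* On $G$, inequality (2) gives $\limsup V_n/n\le\varepsilon$. Also $0\le V_n/n\le1$, and $\int V_n/n\,d\mu=\mu(U_{\varepsilon,N})$ for every $n\ge1$. So $\mu(G)=1$ implies $\mu\in K$, by Fatou's lemma.

Conversely, let $\mu\in K$ and $\eta>0$. For every $\varepsilon\le\eta$, the set $\{\liminf f_n/n<-\eta\}$ lies in the increasing union $\bigcup_NU_{\varepsilon,N}$, which has measure at most $\varepsilon$. So this set is null. Since $\limsup f_n/n\le0$ everywhere, $\mu(G)=1$.

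Finally, let $\mu$ be an extreme point of $K$. Suppose that $\varphi^{-1}E=E$ and $0<\mu(E)<1$. The normalized restrictions of $\mu$ to $E$ and to $X\setminus E$ are invariant and carried by $G$, so both lie in $K$. This contradicts extremality. Thus $\mu$ is ergodic, and $\mu(G)=1$. ∎

**Lemma 3.** *Let $L_n$ be bounded operators on a Banach space, with $\|L_n\|^{1/n}\to r>0$. Suppose that for some $M\ge1$ we have $\|L_{n+1}v\|\le M\|L_nv\|$ for all $n$ and $v$. Then $\|L_nv\|^{1/n}\to r$ for some unit vector $v$.*

*Proof.* Choose unit vectors $u_k$ with $\|L_{k^2}u_k\|\ge\frac23\|L_{k^2}\|$. Put $v_0=0$ and $v_k=v_{k-1}\pm3^{-k}u_k$. By the triangle inequality, the sign can be chosen so that $\|L_{k^2}v_k\|\ge3^{-k}\|L_{k^2}u_k\|$. The limit $v=\lim v_k$ satisfies $\|v-v_k\|\le\frac12\,3^{-k}$, so
$$\|L_{k^2}v\|\ge\tfrac16\,3^{-k}\|L_{k^2}\|.$$
Given $n$, let $k=\lceil\sqrt n\,\rceil$. Then $0\le k^2-n\le2k$, and therefore
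$$\|L_n\|\,\|v\|\ \ge\ \|L_nv\|\ \ge\ M^{-2k}\|L_{k^2}v\|\ \ge\ \tfrac16(3M^2)^{-k}\|L_{k^2}\|.$$
In particular $v\neq0$. Since $k/n\to0$ and $k^2/n\to1$, the $n$-th roots of both ends tend to $r$. Normalize $v$. ∎

## 3. Proof of Theorem 1

**Step 1: the form of $\alpha$.** Fix $x\in\Delta$ and write $\alpha_x(b)=TbS$. Since $\alpha_x(ST)=\alpha_x(1)^2=\alpha_x(1)$ and $\alpha_x$ is injective, $ST=1$. Applying the isometry $\alpha_x$ to the rank-one operator $h\otimes\xi:u\mapsto\xi(u)h$ gives
$$\|Th\|\,\|S^*\xi\|=\|h\|\,\|\xi\|\qquad(h\in F,\ \xi\in F^*).$$
So after multiplying $T$ and $S$ by reciprocal constants, both $T$ and $S^*$ are isometries. Take these as $T_x$ and $S_x$.

Clearly $Tb=\alpha_x(b)T$. If $T'$ is another isometry with this property, then $ST'$ commutes with $\mathcal B(F)$ and is therefore a scalar. Hence $T'=\alpha_x(1)T'=T(ST')$ is a unimodular multiple of $T$.

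For $b\in A$ put $\rho(b)=S\,\alpha(b)(x)\,T$. Since $TS=\alpha(1)(x)$, the map $\rho$ is multiplicative and $\alpha(b)(x)=T\rho(b)S$. Since $ST=1$, it fixes the constants $\mathcal B(F)$. For $g\in C(X)$, the operator $\rho(g)$ therefore commutes with $\mathcal B(F)$ and is a scalar. So $\rho$ restricts to a character of $C(X)$, that is, to evaluation at some point $\varphi x$.

Suppose $b(\varphi x)=0$. Put $g=\|b(\cdot)\|^{1/2}$ and $c=b/g$, with $c=0$ where $g=0$. Then $c\in A$ and $\rho(b)=g(\varphi x)\rho(c)=0$. Subtracting a constant, we get $\rho(b)=b(\varphi x)$ for every $b\in A$. This is the formula in (a) for $x\in\Delta$.

For $x\notin\Delta$ we have $\alpha(b)(x)=\alpha(b)(x)\,\alpha_x(1)=0$. The indicator of $\Delta$ is the continuous function $\|\alpha(1)(x)\|$, so $\Delta$ is clopen. For every nonnegative $g\in C(X)$, the function $g(\varphi x)=\|\alpha(g)(x)\|$ is continuous on $\Delta$, so $\varphi$ is continuous. This proves (a).

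**Step 2: the norms of the powers.** For $x\notin\Delta$ put $\varphi x=x$, $W(x)=0$ and $S_x=1$. Then $\varphi:X\to X$ is continuous, and
$$\big((a\alpha)^nb\big)(x)=W_n(x)\,b(\varphi^nx)\,S_{\varphi^{n-1}x}\cdots S_x .$$
Right multiplication by each $S_y$ preserves norms, since $S_y^*$ is an isometry. Hence
$$\|W_n(x)\|=\big\|\big((a\alpha)^n1\big)(x)\big\|,\qquad\|(a\alpha)^n\|=\max_x\|W_n(x)\|.\tag{3}$$
Thus the subadditive functions $f_n=\ln\|W_n\|$ are continuous as maps into $[-\infty,\infty)$, although $W$ itself need not be measurable. By Gelfand's formula, $\frac1n\max f_n\to\lambda:=\ln r(a\alpha)$.

**Step 3: the variational formulas.** Put $M=\max(1,\max_x\|W(x)\|)$ and $\ell=\liminf f_n/n$. From $f_{n+1}\le\ln M+f_n\circ\varphi$ we get $\ell\le\ell\circ\varphi$. Under an invariant measure the two sides have the same distribution, so they agree almost everywhere. For ergodic $\mu$, the function $\ell$ is therefore almost everywhere a constant $\lambda_\mu$.

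By (3), every exponent in (b), (c) and (d) is at most $\lambda$. This settles the case $\lambda=-\infty$.

If $\lambda>-\infty$, Lemma 2 gives an ergodic measure $\mu$ carried by $G=\{f_n/n\to\lambda\}$. Since $G\subseteq\{W\ne0\}\subseteq\Delta^a\subseteq\Delta$, the measure $\mu$ is also ergodic for the partial maps $\varphi|_\Delta$ and $\varphi|_{\Delta^a}$. It satisfies $\lambda_\mu=\lambda$, which proves (b) for both essential domains.

For either domain, $\mu(\Omega)>0$ gives a point $x\in\Omega\cap G$. The operators $L_n=W_n(x)^*$ satisfy $\|L_n\|^{1/n}\to e^\lambda$ and $L_{n+1}=W(\varphi^nx)^*L_n$. By Lemma 3 there is a unit vector $v\in F^*$ with
$$\tfrac1n\ln\|W_n(x)^*v\|\to\lambda.$$
This proves (c) and (d). ∎

## 4. Arbitrary coefficient algebras

The same proof gives [KL, Theorem 5.15].

**Corollary 4.** *Let $D$ be a unital Banach algebra with $\|1\|=1$. Let $\alpha$ be a contractive endomorphism of $C(X,D)$ given by $\alpha(b)(x)=\alpha_x(b(\varphi x))$ on a clopen set $\Delta$ and by $0$ elsewhere, where $\varphi:\Delta\to X$ is continuous. For $a\in C(X,D)$, statements (b) and (c) hold with $F=D$ and $W(x)d=\alpha_x\big(a(\varphi x)\,d\big)$.*

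*Proof.* Extend $\varphi$ and $W$ as in Step 2, and put $Rb=\alpha(ab)$. Then $r(R)=r(a\alpha)$, since $r(PQ)=r(QP)$ for any two bounded operators. By induction,
$$W_n(x)\,b(\varphi^nx)=(R^nb)(x)=(R^n1)(x)\,\alpha^n(b)(x).$$
As $\alpha$ is contractive, (3) holds with $R$ in place of $a\alpha$. The proof of (b) and (c) in Step 3 uses only (3) and the inclusion $\{W\ne0\}\subseteq\Delta$. ∎

## 5. The theorem on linear extensions

Return to the setting of Theorem 1, with the conventions of Step 2. Let $B$ be the unit ball of $F^*$ with the weak\* topology, and let $[B]$ be its quotient by unimodular scalars. The continuous functions $[v]\mapsto|v(h)|$, $h\in F$, separate the points of the compact space $[B]$. So $[B]$ is Hausdorff, and these functions generate its topology.

On $Y=X\times[B]$ define
$$w(x,[v])=\|W(x)^*v\|,\qquad \psi(x,[v])=\Big(\varphi x,\Big[\frac{W(x)^*v}{\|W(x)^*v\|}\Big]\Big),$$
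where $\psi$ has domain $O=\{w>0\}$. Theorem 5.10 of [KL] asserts that for every $a\in A$:

1. $O$ is open, and $w$ and $\psi$ are continuous on $O$;
2. $\ln r(a\alpha)=\max_\mu\int\ln w\,d\mu$, where $\mu$ runs over the $\psi$-invariant measures, or over the ergodic ones.

The range of $\psi$ involves only unit vectors, so in assertion 2 it makes no difference whether one uses the ball or the sphere.

**Counterexample.** Let $X$ be a point, $\alpha$ the identity, and $a$ the bilateral shift on $F=\ell^2(\mathbb Z)$. Then $r(a\alpha)=1$. If $\mu$ were $\psi$-invariant, it would be carried by classes of unit vectors $v=(v_k)_{k\in\mathbb Z}$. The numbers $\int|v_k|^2\,d\mu$ would then all be equal, by invariance, and would sum to $1$. This is impossible. So there is no invariant measure, and assertion 2 fails.

The same example refutes [KL, Theorem 5.4]. The gap is that [KL, Lemma 5.9] proves continuity of $w$ only in the variable $x$.

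The formula becomes true for all weights if the values of $w$ are recorded as extra coordinates. Extend $\psi$ by $\psi(x,[v])=(\varphi x,[0])$ off $O$. Let $Z$ be the closure in $(Y\times[0,\|a\|])^{\mathbb N_0}$ of the set of sequences
$$\big(\psi^jy,\ w(\psi^jy)\big)_{j\ge0},\qquad y\in Y.$$
Then $Z$ is compact, and the shift maps $Z$ into itself. Write its points as $(y_j,t_j)_{j\ge0}$.

**Theorem 5.**

**(i)** *For every $a\in A$, we have $\ln r(a\alpha)=\max_\nu\int\ln t_0\,d\nu$, where $\nu$ runs over the shift-invariant measures on $Z$, or over the ergodic ones.*

**(ii)** *Assertions 1 and 2 both hold if and only if every $W(x)$ is compact. In particular, they hold when $\dim F<\infty$.*

*Proof.* (i) Put $\lambda=\ln r(a\alpha)$ and $g_n=\ln(t_0\cdots t_{n-1})$. On the sequence starting at $(x,[v])$, the product telescopes, and $g_n=\ln\|W_n(x)^*v\|$ for $n\ge1$. So $\max g_n=\max f_n$, and every invariant $\nu$ satisfies
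$$\int\ln t_0\,d\nu=\frac1n\int g_n\,d\nu\le\frac1n\max f_n\longrightarrow\lambda.\tag{4}$$
This settles the case $\lambda=-\infty$.

Otherwise Lemma 2 gives an ergodic $\nu$ with $g_n/n\to\lambda$ almost everywhere. For $c>0$, the function $h_c=\max(\ln t_0,-c)$ is bounded. Its $n$-th time average is at least $g_n/n$ and has integral $\int h_c\,d\nu$. Fatou's lemma gives $\int h_c\,d\nu\ge\lambda$. Letting $c\to\infty$ gives $\int\ln t_0\,d\nu\ge\lambda$.

(ii) Suppose every $W(x)$ is compact. For $b\in\mathcal B(F)$, the operator $a(x)\alpha_x(b)=W(x)bS_x$ is compact and depends norm-continuously on $x$. The adjoint of a compact operator is weak\*-to-norm continuous on $B$. Hence
$$(x,[v])\mapsto\|(a(x)\alpha_x(b))^*v\|=\|b^*W(x)^*v\|$$
is continuous on $Y$. Taking $b=1$ shows that $w$ is continuous on $Y$. Taking $b=h\otimes\xi$ with $\|\xi\|=1$ shows that $|(W(x)^*v)(h)|$ is continuous for each $h\in F$. So $\psi$ is continuous on the open set $O$, and assertion 1 holds.

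The telescoping used in (4) also gives $\int\ln w\,d\mu\le\lambda$ for every $\psi$-invariant $\mu$. If $\lambda>-\infty$, take the ergodic measure $\nu$ from (i). By continuity, $t_0=w(y_0)$ on $Z$, and $y_1=\psi(y_0)$ wherever $t_0>0$. Moreover $t_0>0$ almost everywhere, since $\int\ln t_0\,d\nu=\lambda$. So the image of $\nu$ under the coordinate $y_0$ is a $\psi$-ergodic measure $\mu$ with $\int\ln w\,d\mu=\lambda$. This proves assertion 2.

Conversely, suppose $L=W(x)$ is not compact. By Schauder's theorem $L^*$ is not compact, so it is not weak\*-to-norm continuous on $B$. Hence there are $c>0$ and a weak\*-null net $u_i\in\frac12B$ with $\|L^*u_i\|\ge3c$. Choose $v\in\frac12B$ with $0<\|L^*v\|\le c$. Then $(x,[v+u_i])\to(x,[v])$ in $O$, while $w\ge2c$ along the net and $w\le c$ at its limit. So assertion 1 fails. ∎

For finite-dimensional fibres, formulas like assertion 2 go back to Furstenberg. See [BN] for a general version that allows singular cocycles.
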